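\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\QQbar}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

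\title[Heights of isolated periodic points]{Heights of isolated periodic points of projective automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isolated periodic points of an automorphism of a smooth projective surface over $\QQbar$ have bounded height. We show that this fails on smooth rational varieties of every dimension at least $3$, and on hyper-K\"ahler varieties of every even dimension at least $4$. The examples come from the eigendirections at the periodic points of a surface automorphism of positive entropy. We prove that the isolated eigendirections have bounded height exactly when the automorphism is a Kummer example. In all other cases only finitely many of their cycles have mean height at most $B$, with no restriction on the field of definition, and the number of points in these cycles grows exponentially in $B$.
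\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\to X$ be an automorphism of a variety over $\QQbar$. A periodic point of $f$ is \emph{isolated} if it is an isolated point of $\Fix(f^n)$ for every $n\geq1$ such that $f^n$ fixes it. A curve of fixed points contains points of arbitrarily large height, so a bound on the heights of periodic points can only be expected for the isolated ones. Silverman conjectured such a bound for polynomial automorphisms of affine space \cite[Conjecture 7.21]{SilBook}. The projective counterpart of his conjecture is the following.

\begin{question}\label{q:main}
Do the isolated periodic points of an automorphism of a smooth projective variety over $\QQbar$ form a set of bounded height?
\end{question}

Several positive results are known. Silverman \cite{SilK3} treated the Wehler K3 surfaces. For any surface automorphism with first dynamical degree $\lambda_1(f)>1$, Kawaguchi \cite{Kaw} bounded the heights of the periodic points outside the periodic curves. In higher dimension there are bounds outside a proper closed subset, for hyper-K\"ahler automorphisms with $\lambda_1(f)>1$ \cite{LS} and more generally for cohomologically hyperbolic maps \cite{Wang,MS}.

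The affine conjecture holds in the plane \cite{Denis}, but Matsuzawa and Sano \cite{MS} recently disproved it on $\mathbb A^3$, by a $3$-adic analysis of an explicit skew product over a H\'enon map. They raise the general problem of deciding when periodic points have bounded height. Their example leaves Question \ref{q:main} open: its first dynamical degree is $3$, which is not an algebraic unit, so it is not an automorphism of any projective model. We answer the question in every dimension.

\begin{theorem}\label{thm:main}
Question \ref{q:main} has a positive answer in dimension at most $2$. It has a negative answer for rational varieties of every dimension at least $3$, and for hyper-K\"ahler varieties of every even dimension at least $4$.
\end{theorem}

To describe the examples, let $X$ be smooth and projective, and let $\pi\colon Y=\PP(T_X)\to X$ be the bundle of tangent lines. The differential of $f$ induces an automorphism $F$ of $Y$. Its periodic points are the pairs $(x,\ell)$ such that, for some $n\geq1$, the point $x$ is fixed by $f^n$ and $\ell$ is an eigenline of $Df^n_x$. Fix an ample height $h$ on $Y$. A \emph{cycle} is a finite orbit $O$ of $F$, and its \emph{mean height} is
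\[
h(O)=\frac1{\#O}\sum_{y\in O}h(y).
\]
Let $\cN(B)$ be the number of isolated periodic points in $Y(\QQbar)$ whose cycle has mean height at most $B$. For surfaces, the behavior of $\cN$ detects the \emph{Kummer examples}, which are the automorphisms obtained from abelian surfaces by finite quotients and blow-ups.

\begin{theorem}\label{thm:surface}
Let $f$ be an automorphism of a smooth projective surface $S$ over $\QQbar$ with $\lambda_1(f)>1$, and let $F$ be the induced automorphism of $\PP(T_S)$.
\begin{enumerate}
\item If $(S,f)$ is a Kummer example, then the isolated periodic points of $F$ have bounded height.
\item Otherwise, there are constants $c,C>0$ such that $e^{cB}\leq\cN(B)\leq e^{CB}$ for all large $B$.
\end{enumerate}
\end{theorem}

The finiteness in (2) involves no bound on the degrees of the points over $\QQ$. The estimate also determines the size of a typical periodic point.

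\begin{corollary}\label{cor:linear}
In case (2) of Theorem \ref{thm:surface}, let $P_n$ be the set of isolated periodic points of $F$ that are fixed by $F^n$. Then $\#P_n\geq\lambda_1(f)^n$ for large $n$, and all points of $P_n$ have height $O(n)$. For each $\epsilon>0$ there is $c_\epsilon>0$ such that all but $O(e^{\epsilon n})$ points of $P_n$ lie in cycles of mean height at least $c_\epsilon n$.
\end{corollary}

The threefold $\PP(T_S)$ is a divisor in the Hilbert scheme $S^{[2]}$. This gives the hyper-K\"ahler examples, and shows that the exceptional closed subsets in the results quoted above are needed even for isolated points.

\begin{theorem}\label{thm:hilb}
Let $f$ be an automorphism of a K3 surface $S$ over $\QQbar$ with $\lambda_1(f)>1$. The isolated periodic points of $f^{[2]}\colon S^{[2]}\to S^{[2]}$ have bounded height if and only if $(S,f)$ is a Kummer example. If it is not, then the isolated periodic points of $f^{[n]}$ have unbounded height for every $n\geq2$.
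\end{theorem}

Part of Theorem \ref{thm:surface} extends to higher-dimensional bases.

\begin{theorem}\label{thm:hk}
Let $f$ be an automorphism of a hyper-K\"ahler variety $X$ over $\QQbar$ with $\lambda_1(f)>1$. For every $B$, the union of the cycles of mean height at most $B$ is not Zariski dense in $\PP(T_X)$. If $X$ has Picard number $2$, then the image of this union is not Zariski dense in $X$.
\end{theorem}

The main step is the height inequality of Section \ref{sec:ineq}. We pull back an ample height by large positive and negative iterates and add the results. The mean of this sum over a cycle does not depend on the iterates. Its essential minimum, on the other hand, grows linearly, because $Df^N$ and $Df^{-N}$ define very different Hermitian metrics on a typical tangent space. The tools are Zhang's inequality \cite{Zhang} and the local Hodge index theorem of Yuan and Zhang \cite{YZ}. Kummer examples enter through the rigidity theorems of Cantat--Favre \cite{CF} and Cantat--Dupont \cite{CD}. A classical relative of this problem is the growth of heights of torsion points on vector extensions of abelian varieties, studied by Cohen \cite{Cohen}; our examples are simply connected and use no group structure.

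\section{Equilibrium measures and isolated periodic points}\label{sec:prelim}

Varieties are defined over $\QQbar$, and we fix an embedding $\QQbar\subset\CC$. Heights on projective space are absolute and logarithmic, with the Euclidean norm at archimedean places; in particular they are non-negative. For a morphism $\phi$ of embedded quasi-projective varieties we have $h\circ\phi\leq C(h+1)$. The letters $c$ and $C$ denote positive constants that depend only on the fixed data and may change from line to line.

\subsection{The equilibrium measure}\label{ss:measure}
Let $X$ be a smooth projective surface or a hyper-K\"ahler variety, let $d=\dim X$, and let $f$ be an automorphism with $\lambda=\lambda_1(f)>1$. The space $H^{1,1}(X,\RR)$ has an invariant Lorentzian form, namely the intersection form or the Beauville--Bogomolov form. Hence $\lambda$ and $\lambda^{-1}$ are simple eigenvalues of $f^*$, and the form is negative definite on the orthogonal complement of their eigenlines. Fix a K\"ahler form $\omega$ in an ample class and put
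\[
\nu_\pm=\lim_{k\to\infty}\lambda^{-k}(f^{\pm k})^*[\omega].
\]
These classes are nef, and $(\nu_++\nu_-)^d>0$; see \cite[\S2]{Kaw} for surfaces and \cite[\S3]{LS} for hyper-K\"ahler varieties.

The class $\nu_\pm$ contains a unique closed positive current $T_\pm$. It has continuous potentials, and $(f^{\pm1})^*T_\pm=\lambda T_\pm$. Set $T=T_++T_-$ and write $T^d=b\mu$, where $b>0$ and $\mu$ is a probability measure. Then $\mu$ is proportional to $T_+^{d/2}\wedge T_-^{d/2}$ and is the equilibrium measure of $f$. It is invariant and ergodic, and its entropy is positive. For these facts see \cite{Can01,Can14} in dimension $2$ and \cite{DS,Ogu} in general.

Ruelle's inequality, applied to $f$ and $f^{-1}$, shows that the largest Lyapunov exponent of $\mu$ is positive and the smallest is negative. Let $\chi>0$ be their difference. By the subadditive ergodic theorem, for any Hermitian metric on $T_X$ and any $n\geq1$,
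\begin{equation}\label{eq:lyap}
\int_X\log\left(\norm{Df^n_x}\,\norm{(Df^n_x)^{-1}}\right)d\mu(x)\geq n\chi .
\end{equation}

We need a rate for the standard approximation of $\mu$ by smooth forms.

\begin{lemma}\label{l:rate}
Let $\Omega_k=\lambda^{-k}\left((f^k)^*\omega+(f^{-k})^*\omega\right)$. For all $k\geq1$ and all smooth functions $\varphi$,
\[
\left|\int_X\varphi\,\Omega_k^d-b\int_X\varphi\,d\mu\right|\leq Ck\lambda^{-k}\norm{\varphi}_{C^2}.
\]
\end{lemma}

\begin{proof}
Choose smooth closed representatives $r(\beta)$ of the classes $\beta\in H^{1,1}(X,\RR)$, linearly in $\beta$. Then $f^*r(\beta)=r(f^*\beta)+dd^cw(\beta)$, with $w(\beta)$ smooth and linear in $\beta$. Take $\beta=[\omega]-\nu_+$, so that the classes $(f^j)^*\beta$ are bounded for $j\geq0$. We have $\omega=T_++r(\beta)+dd^cv$ with $v$ continuous, and so
\[
(f^k)^*\omega=\lambda^kT_++r\big((f^k)^*\beta\big)+dd^c\Big(v\circ f^k+\sum_{j=0}^{k-1}w\big((f^j)^*\beta\big)\circ f^{k-1-j}\Big).
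\]
The same computation applies to $f^{-1}$. Therefore $\Omega_k=T+\alpha_k+dd^cv_k$, where $\alpha_k$ is smooth, $\norm{\alpha_k}_\infty\leq C\lambda^{-k}$, and $\norm{v_k}_\infty\leq Ck\lambda^{-k}$. Now
\[
\Omega_k^d-T^d=(\alpha_k+dd^cv_k)\wedge\sum_{i=0}^{d-1}\Omega_k^i\wedge T^{d-1-i},
\]
and the sum is a closed positive current of bounded mass. We conclude by integrating against $\varphi$ and moving $dd^c$ from $v_k$ to $\varphi$.
\end{proof}

\subsection{Automorphisms of surfaces}
Following \cite{CD}, we call $(S,f)$ a \emph{Kummer example} if, over $\CC$, there are a birational morphism $\rho\colon S\to S_0$ onto an orbifold and a finite orbifold cover $\eta\colon\TT\to S_0$ by a complex torus, such that $f$ descends to an automorphism of $S_0$ which lifts to an automorphism of $\TT$. The next theorem collects the known results that we use.

\begin{theorem}\label{thm:facts}
Let $f$ be an automorphism of a smooth projective surface $S$ with $\lambda=\lambda_1(f)>1$.
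\begin{enumerate}
\item \textup{(\cite{Kaw})} An irreducible curve is periodic if and only if it is orthogonal to $\nu_+$ and $\nu_-$. There are finitely many such curves. The periodic points outside their union $E$ have bounded height.
\item \textup{(\cite{Can14})} The numbers $\lambda$ and $\lambda^{-1}$ are conjugate algebraic integers. If $h^1(S,\cO_S)\neq0$, then $S$ is a blow-up of an abelian surface, and $(S,f)$ is a Kummer example.
\item \textup{(\cite{Can01,Duj})} For large $n$, the map $f^n$ has at least $\lambda^n/2$ saddle fixed points.
\item \textup{(\cite{CF})} If $f$ preserves a singular holomorphic foliation, then $(S,f)$ is a Kummer example.
\item \textup{(\cite{CD})} The pair $(S,f)$ is a Kummer example if and only if $\mu$ is absolutely continuous with respect to Lebesgue measure.
\end{enumerate}
\end{theorem}

A saddle periodic point is isolated, and hence algebraic. Its two eigenlines are isolated periodic points of $F$, since the eigenvalues have different absolute values.

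\begin{lemma}\label{l:closed}
Let $f$ be an automorphism of a smooth projective surface $S$, and let $Z\subsetneq S$ be closed and invariant. Then $Z$ contains finitely many isolated periodic points of $f$, and $\pi^{-1}(Z)$ contains finitely many isolated periodic points of $F$. Every fiber of $\pi$ contains at most two isolated periodic points of $F$.
\end{lemma}

\begin{proof}
An automorphism of a smooth projective curve either has finite order or has at most two periodic points. This proves the last statement. Applied to the normalized components of $Z$, it also shows that a single iterate $f^m$ fixes all periodic points in $Z$, which proves the first.

The characteristic polynomial of $Df^m_x$ is constant on each connected component of the projective set $\Fix(f^m)\cap Z$. After replacing $m$ by a multiple, we may assume that the ratio of the two eigenvalues is $1$ whenever it is a root of unity. Then every periodic point of $F$ over $Z$ is fixed by $F^m$, and $\Fix(F^m)$ has finitely many isolated points.
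\end{proof}

In particular, the saddle points are Zariski dense when $\lambda_1(f)>1$.

\begin{proposition}\label{p:dim2}
The isolated periodic points of an automorphism $f$ of a smooth projective variety $S$ of dimension at most $2$ have bounded height.
\end{proposition}

\begin{proof}
On a curve there are at most two of them. If $S$ is a surface and $\lambda_1(f)>1$, apply Theorem \ref{thm:facts}(1), and Lemma \ref{l:closed} with $Z=E$.

If $\lambda_1(f)=1$, we show that there are finitely many. By theorems of Fujiki, Lieberman and Gizatullin \cite[\S2]{Can14}, either an iterate of $f$ lies in $\Aut^0(S)$, or $f$ preserves a genus one fibration. In the first case, let $G$ be the Zariski closure of the group generated by that iterate. Every periodic point is fixed by the identity component $G^0$, and hence by one and the same iterate of $f$. In the second case, if $f$ acts on the base with infinite order, its periodic points lie in finitely many fibers. If it acts with finite order, an iterate acts by translations on the smooth fibers, so the isolated periodic points lie in the singular fibers. Lemma \ref{l:closed} applies in both situations.
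\end{proof}

\section{A height inequality on the projectivized tangent bundle}\label{sec:ineq}

Throughout this section, $X$ and $f$ are as in \S\ref{ss:measure}. Let $\xi$ be the dual of the tautological line bundle on $Y=\PP(T_X)$. The differential of $f$ gives an isomorphism $F^*\xi\cong\xi$. Choose a very ample line bundle $H$ on $X$ such that $A=\xi+\pi^*H$ is very ample, and fix projective embeddings by $H$ and $A$. We use the resulting heights $h_X$ and $h$; the statements in the introduction do not depend on this choice. Let $K$ be a number field over which all of these data are defined.

The \emph{degree} of a closed subset of $Y$ is the sum of the degrees of its irreducible components. Our goal is the following.

\begin{theorem}\label{thm:half}
For every $B\geq1$ there is a closed subset $R\subsetneq Y$ of degree at most $e^{CB}$ which contains at least half of the points of each cycle of mean height at most $B$.
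\end{theorem}

For integers $N,k\geq1$, consider the map
\[
y\longmapsto\big(F^N(y),\,F^{-N}(y),\,f^k(\pi(y)),\,f^{-k}(\pi(y))\big).
\]
Composing with our embeddings and a Segre embedding gives a closed embedding $\iota\colon Y\to\PP^M$, where $M$ does not depend on $N$ or $k$. We have
\begin{equation}\label{eq:iota}
h(\iota(y))=h(F^N(y))+h(F^{-N}(y))+h_X(f^k(\pi(y)))+h_X(f^{-k}(\pi(y))).
\end{equation}
Recall that the \emph{essential minimum} $\ess(Z)$ of an irreducible variety $Z\subset\PP^M$ is the infimum of the numbers $t$ such that the points of height at most $t$ are Zariski dense in $Z$.

\subsection{Growth of the essential minimum}
We use Zhang's intersection theory of adelic line bundles \cite{Zhang}, with intersection numbers divided by $[K:\QQ]$. Call an adelic line bundle \emph{standard} if it is the pullback of $\cO(1)$ under a morphism to projective space, with the Fubini--Study metric at archimedean places and the usual model metric elsewhere. The following facts hold for integer combinations of standard bundles on $Y$, which has dimension $2d-1$.

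\begin{enumerate}
\item[(a)] A product of $2d$ standard bundles is non-negative.
\item[(b)] A product vanishes if $d+2$ of its factors are pulled back from $X$. It also vanishes if $d+1$ factors are pulled back from $X$ and a further factor has trivial underlying line bundle. Both statements follow from the projection formula.
\item[(c)] Suppose that $\ol U$ has trivial underlying line bundle, and put $u_v=-\log\norm{1}_v$. For standard $\ol L_1,\dots,\ol L_{2d-2}$,
\[
\ol U^2\cdot\ol L_1\cdots\ol L_{2d-2}=\sum_v\frac{[K_v:\QQ_v]}{[K:\QQ]}\int u_v\,c_1(\ol U)_v\,c_1(\ol L_1)_v\cdots c_1(\ol L_{2d-2})_v,
\]
and every summand is non-positive. This is the local Hodge index theorem \cite[\S2]{YZ}.
\item[(d)] If $\ol D$ is the standard bundle of a closed embedding $\iota$, then $\ess(\iota(Y))\geq\ol D^{2d}/(2d\,D^{2d-1})$. This is Zhang's inequality \cite[Theorem 1.10]{Zhang}.
\end{enumerate}

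\begin{proposition}\label{p:ess}
There is an integer $k_0$ such that, for $k=k_0N$ and all large $N$, we have $\deg\iota(Y)\leq e^{CN}$ and $\ess(\iota(Y))\geq cN$.
\end{proposition}

\begin{proof}
Let $\ol H$ and $\ol A$ be the standard bundles of the fixed embeddings. At the archimedean place $\sigma$ given by $K\subset\CC$, take $\omega=c_1(\ol H)$ in \S\ref{ss:measure}. Set
\[
\ol A_\pm=(F^{\pm N})^*\ol A,\qquad \ol L=\pi^*\big((f^k)^*\ol H+(f^{-k})^*\ol H\big),\qquad\ol D=\ol A_++\ol A_-+\ol L .
\]
Then $\ol D$ is the standard bundle of $\iota$.

We first bound the degree. The classes of $A_\pm$ have norm $O(\lambda^N)$ and the class of $L$ has norm $O(\lambda^k)$. Moreover $L^{d+1}=0$, and $A_\pm$ restrict to $\cO(1)$ on the fibers of $\pi$. Thus the term of $D^{2d-1}$ containing $L^d$ is $O(\lambda^{dk})$, and the other terms are $O(\lambda^{(d-1)k+(2d-1)N})$. If $k_0\geq2d$, then
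\begin{equation}\label{eq:deg}
D^{2d-1}\leq C\lambda^{dk}.
\end{equation}

Next we bound $\ol D^{2d}$ from below. Put $\ol Q=\sum_{i+j=d-2}\ol A_+^i\ol A_-^j$, so that
\[
\ol A_+^{d-1}\ol A_-+\ol A_+\ol A_-^{d-1}=\ol A_+^d+\ol A_-^d-(\ol A_+-\ol A_-)^2\,\ol Q .
\]
Two applications of (a) give
\[
\ol D^{2d}\geq\big(\ol A_+^{d-1}\ol A_-+\ol A_+\ol A_-^{d-1}\big)\cdot\ol L^d\geq-(\ol A_+-\ol A_-)^2\cdot\ol Q\cdot\ol L^d .
\]
Let $\ol\xi=\ol A-\pi^*\ol H$ and $\ol U=(F^N)^*\ol\xi-(F^{-N})^*\ol\xi$. The line bundle underlying $\ol U$ is trivial, and $\ol A_+-\ol A_--\ol U$ is pulled back from $X$. By (b),
\begin{equation}\label{eq:hodge}
\ol D^{2d}\geq-\ol U^2\cdot\ol Q\cdot\ol L^d .
\end{equation}
By (c), every place contributes a non-negative amount to the right side. We keep only the contribution of $\sigma$.

The embedding by $A$ is linear on the fibers of $\pi$, so the metric of $\ol\xi$ at $\sigma$ comes from a smooth Hermitian metric on $T_X$. In terms of this metric, the function $u=u_\sigma$ is
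\[
u(x,[v])=\log\norm{Df_x^Nv}-\log\norm{Df_x^{-N}v}.
\]
Let $\omega_\pm$ be the restriction of $c_1(\ol A_\pm)$ to the fiber $Y_x$. Then $dd^cu=\omega_+-\omega_-$ on $Y_x$, and $\omega_\pm^{d-1}$ is the probability measure invariant under the unitary group of the norm $v\mapsto\norm{Df_x^{\pm N}v}$. The form $c_1(\ol L)^d=\lambda^{dk}\pi^*\Omega_k^d$ is pulled back from a form of top degree on $X$. Integrating first over the fibers, we get from \eqref{eq:hodge}
\begin{equation}\label{eq:fiber}
\ol D^{2d}\geq\frac{\lambda^{dk}}{[K:\QQ]}\int_XI\,\Omega_k^d,\qquad I(x)=\int_{Y_x}u\,\big(\omega_-^{d-1}-\omega_+^{d-1}\big).
\end{equation}

Let $\Lambda_x$ be the differential of $f^{2N}$ at $f^{-N}(x)$. Then $\int u\,\omega_-^{d-1}$ is the mean of $\log\norm{\Lambda_xw}$ over unit vectors $w$, and $-\int u\,\omega_+^{d-1}$ is the mean of $\log\norm{\Lambda_x^{-1}w}$ over unit vectors $w$. For any linear map $\Lambda$, the mean of $\log\norm{\Lambda w}$ is at least $\log\norm\Lambda-C$, as one sees by projecting to the top singular direction. Therefore
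\[
I\geq\varphi_N-C,\qquad\text{where}\quad\varphi_N(x)=\log\big(\norm{\Lambda_x}_{\mathrm{HS}}\norm{\Lambda_x^{-1}}_{\mathrm{HS}}\big).
\]
We use Hilbert--Schmidt norms here so that $\varphi_N$ is smooth.

By \eqref{eq:lyap} and the invariance of $\mu$, we have $\int\varphi_N\,d\mu\geq2N\chi$. By the chain rule, the derivatives of order at most $3$ of $f^n$ are bounded by $C^{|n|}$ in a fixed finite atlas. The two norms defining $\varphi_N$ are at least $C^{-N}$, so $\norm{\varphi_N}_{C^2}\leq C_1^N$ for some constant $C_1\geq1$. Choose $k_0\geq2d$ with $\lambda^{k_0}>C_1$. Lemma \ref{l:rate} now gives
\[
\int_XI\,\Omega_k^d\geq2b\chi N-C .
\]
Combining this with \eqref{eq:deg}, \eqref{eq:fiber} and (d) proves the proposition.
\end{proof}

\subsection{A hypersurface containing the small points}
Points of height well below the essential minimum lie on a hypersurface, and we need to control its degree. Estimates of this kind are familiar from work on the Bogomolov problem for tori \cite{DP,AD}. We include a proof of the form that we need.

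\begin{lemma}\label{l:siegel}
Let $Z\subset\PP^M$ be an irreducible variety of dimension $n\geq1$ and degree $\delta$. Let $B\geq1$, and let $\Sigma\subset Z(\QQbar)$ be a set of points of height at most $B$. If every form of degree at most $2\delta$ that vanishes on $\Sigma$ also vanishes on $Z$, then $\ess(Z)\leq C_MB$, where $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $M$. Matrices whose entries are roots of unity are Zariski dense among all matrices. An invertible one changes heights by $O(1)$, since both it and its adjugate have integral entries with bounded conjugates. After such a change of coordinates, we may assume that $X_0,\dots,X_n$ have no common zero on $Z$. They define a finite morphism $p\colon Z\to\PP^n$ of degree $\delta$.

For $j>n$, let $Z_j\subset\PP^{n+1}$ be the image of $Z$ under $(X_0:\dots:X_n:X_j)$. It is defined by an irreducible form $G_j$ of degree $\delta_j\leq\delta$, which we may take to be monic in $X_j$. Let $V$ be the space of forms of degree $2\delta_j$ in $X_0,\dots,X_n,X_j$, and let $W\subset V$ be the subspace of multiples of $G_j$. Then $\dim V\leq2^{n+1}\dim W$. By hypothesis, $W$ is cut out by evaluation at points of $\Sigma$. At most $\dim V$ of these linear equations are needed, and each has height $O(\delta_jB)$. The height of the subspace $W$ is therefore $O(\delta_jB\dim V)$.

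The absolute Siegel lemma \cite[Lemme 4.7]{DP} provides a non-zero $G\in W$ with
\[
h(G)\leq\frac{h(W)}{\dim W}+\log\dim W+1=O(\delta_jB).
\]
Gelfond's inequality \cite[Theorem 1.6.13]{BG} says that the heights of the factors of a polynomial sum to at most its height plus a constant times its degree. Since $G_j$ divides $G$, we get $h(G_j)=O(\delta_jB)$.

Let $\zeta=(1:\zeta_1:\dots:\zeta_n)$ have roots of unity as coordinates, and suppose that it lies in the dense open set over which all the maps $Z\to Z_j\to\PP^n$ are \'etale. By Gelfond's inequality again, the $\delta_j$ roots of $G_j(\zeta,X_j)$ have mean height $O(B)$. Each root is the value of $X_j/X_0$ at exactly $\delta/\delta_j$ points of $p^{-1}(\zeta)$. Summing over $j$, we see that the points of $p^{-1}(\zeta)$ have mean height $O(B)$, so one of them has height $O(B)$. The points $\zeta$ are dense in $\PP^n$, so the points obtained in this way are dense in $Z$.
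\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $O$ be a cycle with $h(O)\leq B$. Since $F$ permutes $O$ and $h_X\circ\pi\leq C(h+1)$, formula \eqref{eq:iota} shows that the mean of $h\circ\iota$ over $O$ is at most $C_2B$, where $C_2\geq1$ does not depend on $N$ or $k$. Heights are non-negative, so at least half of $\iota(O)$ lies in
\[
\Sigma=\{z\in\iota(Y)(\QQbar):h(z)\leq2C_2B\}.
\]
By Proposition \ref{p:ess}, we can choose $N=O(B)$, independently of $O$, so that $\ess(\iota(Y))>2C_MC_2B$. Lemma \ref{l:siegel} then gives a form of degree at most $2\deg\iota(Y)$ that vanishes on $\Sigma$ and not on $\iota(Y)$. Its zero set $R\subset Y$ has degree at most $2\deg\iota(Y)\,(D\cdot A^{2d-2})\leq e^{CN}$.
\end{proof}

To apply Theorem \ref{thm:half}, we lower the dimension of $R$ by recurrence, as in the density version of the dynamical Mordell--Lang problem \cite{BGT}.

\begin{lemma}\label{l:recur}
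Let $W\subset Y$ be closed, let $0<\theta\leq1$, and put $r=\lceil2/\theta\rceil$. For an integer $s\geq1$, set
\[
W'=\bigcup_{0\leq i<j<r}F^{is}(W)\cap F^{js}(W).
\]
If a cycle $O$ satisfies $\#(O\cap W)\geq\theta\,\#O$, then $\#(O\cap W')\geq\#O/r$.
\end{lemma}

\begin{proof}
A point outside $W'$ lies in at most one of the sets $F^{js}(W)$. Hence
\[
2\,\#O\leq\sum_{j=0}^{r-1}\#\big(O\cap F^{js}(W)\big)\leq\#O+r\,\#(O\cap W').\qedhere
\]
\end{proof}

\section{Eigendirections on hyper-K\"ahler varieties: Theorem \ref{thm:hk}}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
We claim that for every closed $W\subsetneq Y$ and every $\theta>0$, the cycles with $\#(O\cap W)\geq\theta\,\#O$ lie in a proper closed subset of $Y$. We use induction on $\dim W$, the case of a finite set being clear. A cycle that meets a periodic component of $W$ lies in the union of the finitely many iterates of that component. We may therefore assume that no component of $W$ is periodic. Then for large $s$, no two of the sets $F^{js}(W)$ have a common component. The set $W'$ of Lemma \ref{l:recur} thus has smaller dimension, and the claim follows. Together with Theorem \ref{thm:half}, it proves the first assertion.

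The closure of the union of the cycles of mean height at most $B$ is invariant, so its components are periodic. For the second assertion, it suffices to show that no periodic subvariety $W\subsetneq Y$ dominates $X$. Suppose that one does. For large $t$, the sheaf $\mathcal F=\pi_*(\mathcal I_W\otimes\xi^{\otimes t})$ is a non-zero subsheaf of $\Sym^t\Omega^1_X$ of smaller rank. The class $c_1(\mathcal F)$ is fixed by an iterate of $f^*$. Since $d-1$ is odd, $f^*$ multiplies each product $\nu_+^i\nu_-^{d-1-i}$ by a power of $\lambda$ different from $1$. Hence
\[
c_1(\mathcal F)\cdot(\nu_++\nu_-)^{d-1}=0 .
\]

When the Picard number is $2$, the classes $\nu_\pm$ span the nef cone, so $\nu_++\nu_-$ is a K\"ahler class. Its Ricci-flat metric has holonomy $\mathrm{Sp}(d/2)$ \cite{Beau}, which acts irreducibly on $\Sym^t\CC^d$. Thus $\Sym^t\Omega^1_X$ has an irreducible Hermite--Einstein connection, and it is stable of slope $0$ by the Kobayashi--L\"ubke theorem \cite{Kob}. This contradicts the existence of $\mathcal F$.
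\end{proof}

\section{Eigendirections on surfaces: Theorem \ref{thm:surface}}

In this section $X=S$ is a surface, $\lambda=\lambda_1(f)>1$, and $E$ is the union of the periodic curves. We call an irreducible surface in $Y$ \emph{horizontal} if it dominates $S$.

\subsection{Kummer examples: Theorem \ref{thm:surface}(1)}
Suppose that a horizontal surface $W$ is invariant under $F^m$, and let $\widetilde W$ be the minimal resolution of its normalization. Then $F^m$ lifts to an automorphism $g$ of $\widetilde W$, and the generically finite map $q\colon\widetilde W\to S$ satisfies $q\circ g=f^m\circ q$. Since $g^*q^*\nu_+=\lambda^mq^*\nu_+$, we have $\lambda_1(g)=\lambda^m$.

\begin{lemma}\label{l:web}
If $Y$ contains a periodic horizontal surface, then $(S,f)$ is a Kummer example.
\end{lemma}

\begin{proof}
We use the notation above. A general point $w\in\widetilde W$ determines a line in $T_{q(w)}S$, and hence a line in $T_w\widetilde W$. These lines define a $g$-invariant singular foliation. By Theorem \ref{thm:facts}(4) and (5), the equilibrium measure of $g$ is absolutely continuous. By uniqueness of the invariant currents, this measure is proportional to $q^*T_+\wedge q^*T_-$, so its image under $q$ is $\mu$. Thus $\mu$ is absolutely continuous, and Theorem \ref{thm:facts}(5) applies.
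\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}(1)]
Let $\rho\colon S\to S_0$ and $\eta\colon\TT\to S_0$ be as in the definition of a Kummer example. The linear part of the automorphism of $\TT$ has eigenvalues of absolute values $\lambda^{\pm1/2}$. Its eigenlines give two constant line fields on $\TT$. The closures of their images in $Y$ are invariant horizontal surfaces $W_1$ and $W_2$, which may coincide.

Let $S^\circ\subset S$ be the largest open set that $\rho$ maps isomorphically onto a set over which $\eta$ is \'etale. It is invariant. At a periodic point $x\in S^\circ$, the differential of a suitable iterate is conjugate to a power of the linear part. So there are exactly two periodic lines over $x$, one on $W_1$ and one on $W_2$. Taking $x$ to be a saddle point shows that $W_i$ has a dense set of algebraic points, and so is defined over $\QQbar$. By Lemma \ref{l:closed}, all but finitely many isolated periodic points of $F$ lie on $W_1\cup W_2$.

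Let $W=W_i$, and let $\widetilde E\subset\widetilde W$ be the union of the periodic curves of $g$. By Lemma \ref{l:closed}, only finitely many isolated periodic points of $F$ lie over $q(\widetilde E)$. A periodic point of $W$ that does not lie over $q(\widetilde E)$ has a finite preimage in $\widetilde W$, which consists of periodic points outside $\widetilde E$. These have bounded height by Theorem \ref{thm:facts}(1), and so do their images in $Y$.
\end{proof}

\subsection{Counting cycles of bounded height: Theorem \ref{thm:surface}(2)}
From now on in this section, $(S,f)$ is not a Kummer example. Call an irreducible subvariety $V\subsetneq Y$ \emph{moving} if it is a horizontal surface or if $\pi(V)$ is a non-periodic curve. The next lemma bounds the time for which the degree of such a variety can stay small.

\begin{lemma}\label{l:growth}
If $V$ is moving, $n\geq0$, and both $V$ and $F^n(V)$ have degree at most $\delta$, then $n\leq C\log(2\delta)$.
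\end{lemma}

\begin{proof}
We attach to $V$ an integral class $\beta(V)\in N^1(S)$. If $\pi(V)$ is a curve, let $\beta(V)$ be its class. If $V$ is horizontal, write $\cO_Y(V)=\xi^{\otimes a}\otimes\pi^*\mathcal M$ with $a>0$, and let $\beta(V)$ be the class of $\mathcal M$. In both cases $\beta(F(V))=f_*\beta(V)$. The norm of an effective class is bounded by a constant times its degree, so $\norm{\beta(V)}\leq C\deg V$.

We claim that $\beta(V)$ is not orthogonal to both $\nu_+$ and $\nu_-$. When $\pi(V)$ is a curve, this is Theorem \ref{thm:facts}(1). Suppose that it fails for a horizontal $V$. Then the orbit of $\beta(V)$ lies in a negative definite lattice, and is finite. By Theorem \ref{thm:facts}(2) we have $h^1(S,\cO_S)=0$, so $\Pic(S)\to N^1(S)$ has finite kernel. Hence some iterate $F^m$ preserves $\cO_Y(V)$, and acts linearly on its space of sections. The divisor of an eigenvector is invariant under $F^m$ and has degree $a>0$ on the fibers. One of its components is a periodic horizontal surface, contrary to Lemma \ref{l:web}. This proves the claim.

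Choose a non-zero multiple $\nu$ of $\nu_+$ in $N^1(S)\otimes\ZZ[\lambda]$. By Theorem \ref{thm:facts}(2), a Galois conjugate of $\nu$ is a multiple of $\nu_-$. The claim therefore shows that $\beta(V)\cdot\nu$ is a non-zero algebraic integer. Its conjugates are $O(\delta)$ and its norm has absolute value at least $1$, so $|\beta(V)\cdot\nu|\geq(2\delta)^{-C}$. On the other hand,
\[
\lambda^n\,|\beta(V)\cdot\nu|=|\beta(F^n(V))\cdot\nu|\leq C\delta.\qedhere
\]
\end{proof}

Let $P$ be the set of isolated periodic points of $F$ that do not lie over $E$. By Lemma \ref{l:closed}, it omits only finitely many isolated periodic points.

\begin{lemma}\label{l:count}
For each $0<\theta\leq1$ there is a constant $C_\theta$ with the following property. If $W\subsetneq Y$ is closed of degree at most $\delta$, where $\delta\geq1$, then the cycles $O\subset P$ with $\#(O\cap W)\geq\theta\,\#O$ contain at most $(2\delta)^{C_\theta}$ points in total.
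\end{lemma}

\begin{proof}
We use induction on $\dim W$. Discard the components of $W$ that lie over $E$, and replace each component that is a fiber of $\pi$ by its points in $P$, of which there are at most two. This leaves $W\cap P$ unchanged and at most doubles the degree. So we may assume that all components of positive dimension are moving.

If $W$ is finite, the cycles in question contain at most $\delta/\theta$ points. Otherwise, Lemma \ref{l:growth} gives $s=O(\log(2\delta))$ such that no two of the sets $F^{js}(W)$ have a common component of positive dimension. The set $W'$ of Lemma \ref{l:recur} then has smaller dimension than $W$. Applying $F$ multiplies degrees by at most a constant, so B\'ezout's inequality gives
\[
\deg W'\leq r^2(C^{rs}\delta)^2\leq(2\delta)^{C'_\theta}.
\]
We conclude by applying the inductive hypothesis to $W'$, with $1/r$ in place of $\theta$.
\end{proof}

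\begin{lemma}\label{l:upper}
An isolated periodic point of $F$ that is fixed by $F^n$ has height at most $Cn$.
\end{lemma}

\begin{proof}
We may assume that the point $y=(x,\ell)$ lies in $P$. The points $f^j(x)$ then have bounded height by Theorem \ref{thm:facts}(1). Trivialize $T_S$ on the members of a finite open cover. In these frames, the matrices of $Df$ at the points $f^j(x)$ have bounded height, so their product $Df^n_x$ has height $O(n)$. This matrix is not scalar, because $y$ is isolated. Hence its eigenline $\ell$ has height $O(n)$, and so does $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}(2) and Corollary \ref{cor:linear}]
Apply Lemma \ref{l:count}, with $\theta=1/2$, to the set $R$ of Theorem \ref{thm:half}. This gives $\cN(B)\leq e^{CB}$ for $B\geq1$.

Each saddle fixed point of $f^n$ contributes two points to $P_n$, so $\#P_n\geq\lambda^n$ for large $n$ by Theorem \ref{thm:facts}(3). The set $P_n$ is a union of cycles, and its points have height at most $Cn$ by Lemma \ref{l:upper}. Therefore $\cN(Cn)\geq\lambda^n$, which gives the lower bound for $\cN$. Finally, $\cN(c_\epsilon n)=O(e^{\epsilon n})$ when $c_\epsilon$ is small enough, and this is the last statement of the corollary.
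\end{proof}

\section{Hilbert schemes and rational varieties: Theorems \ref{thm:hilb} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
We identify $Y=\PP(T_S)$ with the divisor of non-reduced subschemes in $S^{[2]}$. The restriction of $f^{[2]}$ to this divisor is $F$.

Suppose first that $(S,f)$ is a Kummer example. An isolated periodic point of $f^{[2]}$ that lies on $Y$ is isolated for $F$, and these points have bounded height by Theorem \ref{thm:surface}(1). Any other isolated periodic point is the image of a pair of distinct isolated periodic points of $f$ under the \'etale map from the complement of the diagonal in $S^2$. These have bounded height by Proposition \ref{p:dim2}.

Suppose now that $(S,f)$ is not a Kummer example, and let $n\geq2$. Fix distinct saddle points $z_3,\dots,z_n$. For $y\in Y$ not lying over any $z_i$, let $Z_y\in S^{[n]}$ be the union of the length two subscheme $y$ and the points $z_i$.

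Let $y$ be an eigenline at a saddle point $x$ different from the $z_i$. Then $Z_y$ is periodic, and we claim that it is isolated. Let $\Gamma$ be an irreducible component of $\Fix((f^{[n]})^m)$ through $Z_y$. Every subscheme in $\Gamma$ is supported on $\Fix(f^{m\cdot n!})$, in which $x$ and the $z_i$ are isolated. So the Hilbert--Chow morphism contracts $\Gamma$, and $\Gamma$ lies in the curve $\{Z_{y'}:y'\in Y_x\}$. The map $(f^{[n]})^{m\cdot n!}$ has only two fixed points on this curve, so $\Gamma$ is a point.

There are infinitely many such eigenlines $y$, and their heights are unbounded by Theorem \ref{thm:surface}(2). The morphism $y\mapsto Z_y$ is injective, so it is an isomorphism onto its image on each stratum of a finite stratification. Hence the heights of the points $Z_y$ are unbounded too.
\end{proof}

\begin{example}\label{ex:wehler}
Let $S\subset\PP^2\times\PP^2$ be a smooth intersection of divisors of bidegrees $(1,1)$ and $(2,2)$, defined over $\QQ$, such that both projections to $\PP^2$ are finite. The composition $f$ of the two covering involutions has $\lambda_1(f)=7+4\sqrt3$ and has no periodic curves \cite{SilK3,Kaw}. If $(S,f)$ were a Kummer example, the morphism $\rho$ would therefore be an isomorphism, and the K3 surface $S$ would have an \'etale cover by a torus. This is impossible. So for every such surface, Question \ref{q:main} has a negative answer on $\PP(T_S)$ and on $S^{[n]}$ for all $n\geq2$.
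\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{p:dim2}. The variety $S^{[n]}$ is hyper-K\"ahler of dimension $2n$ \cite{Beau}, so Example \ref{ex:wehler} gives the hyper-K\"ahler case.

For the rational case, take McMullen's automorphism $f$ of a blow-up $S$ of $\PP^2$ at ten points, whose dynamical degree is Lehmer's number \cite{McM}. It is defined over $\QQbar$. Lehmer's number has degree $10$. The dynamical degree of a Kummer example has degree at most $4$, since it is an eigenvalue on the N\'eron--Severi group of an abelian surface. So Theorem \ref{thm:surface}(2) applies to the rational threefold $Y=\PP(T_S)$. In dimension $3+m$, take the product of $F$ with the automorphism $\operatorname{diag}(1,2,\dots,2^m)$ of $\PP^m$, whose fixed points are isolated periodic points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
F.~Amoroso and S.~David, \emph{Minoration de la hauteur normalis\'ee dans un tore}, J. Inst. Math. Jussieu \textbf{2} (2003), 335--381.

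\bibitem{Beau}
A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BGT}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. \textbf{53} (2015), 313--328.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{Can01}
S.~Cantat, \emph{Dynamique des automorphismes des surfaces $K3$}, Acta Math. \textbf{187} (2001), 1--57.

\bibitem{Can14}
S.~Cantat, \emph{Dynamics of automorphisms of compact complex surfaces}, Frontiers in complex dynamics, Princeton University Press, 2014, pp.~463--514.

\bibitem{CD}
S.~Cantat and C.~Dupont, \emph{Automorphisms of surfaces: Kummer rigidity and measure of maximal entropy}, J. Eur. Math. Soc. \textbf{22} (2020), 1289--1351.

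\bibitem{CF}
S.~Cantat and C.~Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. Reine Angew. Math. \textbf{561} (2003), 199--235; corrigendum, \textbf{582} (2005), 229--231.

\bibitem{Cohen}
P.~Cohen, \emph{Heights of torsion points on commutative group varieties}, Proc. London Math. Soc. (3) \textbf{52} (1986), 427--444.

\bibitem{DP}
S.~David and P.~Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 489--543.

\bibitem{Denis}
L.~Denis, \emph{Points p\'eriodiques des automorphismes affines}, J. Reine Angew. Math. \textbf{467} (1995), 157--167.

\bibitem{DS}
T.-C. Dinh and N.~Sibony, \emph{Super-potentials for currents on compact K\"ahler manifolds and dynamics of automorphisms}, J. Algebraic Geom. \textbf{19} (2010), 473--529.

\bibitem{Duj}
R.~Dujardin, \emph{Laminar currents and birational dynamics}, Duke Math. J. \textbf{131} (2006), 219--247.

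\bibitem{Kaw}
S.~Kawaguchi, \emph{Projective surface automorphisms of positive topological entropy from an arithmetic viewpoint}, Amer. J. Math. \textbf{130} (2008), 159--186.

\bibitem{Kob}
S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{LS}
J.~Lesieutre and M.~Satriano, \emph{Canonical heights on hyper-K\"ahler varieties and the Kawaguchi--Silverman conjecture}, Int. Math. Res. Not. IMRN (2021), 7677--7714.

\bibitem{MS}
Y.~Matsuzawa and K.~Sano, \emph{On the height boundedness of periodic and preperiodic points of dominant rational self-maps on projective varieties}, arXiv:2603.09010 (2026).

\bibitem{McM}
C.~T. McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 49--89.

\bibitem{Ogu}
K.~Oguiso, \emph{A remark on dynamical degrees of automorphisms of hyperk\"ahler manifolds}, Manuscripta Math. \textbf{130} (2009), 101--111.

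\bibitem{SilK3}
J.~H. Silverman, \emph{Rational points on $K3$ surfaces: a new canonical height}, Invent. Math. \textbf{105} (1991), 347--373.

\bibitem{SilBook}
J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Mathematics, vol. 241, Springer, 2007.

\bibitem{Wang}
L.~Wang, \emph{Periodic points and arithmetic degrees of certain rational self-maps}, J. Math. Soc. Japan \textbf{76} (2024), 713--738.

\bibitem{YZ}
X.~Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017), 1123--1171.

\bibitem{Zhang}
S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
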